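# A sharp Osgood criterion for double phase image restoration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harjulehto and Hästö showed that the energy $|Du|(\Omega)+\int_\Omega (a|\nabla u|)^2+|u-f|^2\,dx$ is the $\Gamma$-limit of its natural regularizations when $a\in C^{0,\alpha}$ with $\alpha>\frac12$, $u$ is bounded, and $a>0$ almost everywhere on $\partial\Omega$. They left the case $\alpha=\frac12$ open. We show that a modulus of continuity $\mu$ for $a$ guarantees $\Gamma$-convergence if and only if $\int_0\mu(r)^{-2}dr=\infty$, with no boundedness or boundary assumption. This follows from a pointwise criterion, valid for every growth exponent, which needs to hold only outside a set of zero capacity. For weights that vanish in a regular way on Lipschitz hypersurfaces, the criterion is also necessary.

## 1. Introduction

### Setting

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded Lipschitz domain, let $1<q<\infty$, and put $q'=q/(q-1)$. Images $u$ take values in $\mathbb R^m$, $m\geq1$, and matrices carry the Euclidean norm. We write $Du=\nabla u\,dx+D^su$.

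A *weight* is a bounded Borel function $w:\overline\Omega\to[0,\infty)$ such that $Z:=\{x\in\overline\Omega:w(x)=0\}$ is closed and $w$ is bounded away from zero on compact subsets of $\overline\Omega\setminus Z$. Every continuous $w\geq0$ is a weight. Put $\|g\|_w=(\int_\Omega w|g|^q\,dx)^{1/q}$.

If $u\in BV(\Omega)$ and $|D^su|(\Omega\setminus Z)=0$, set
$$E(u;A)=|Du|(A)+\int_Aw|\nabla u|^q\,dx,\qquad E(u)=E(u;\Omega).$$
Set $E(u)=\infty$ for all other $u\in L^1(\Omega)$. For $f\in L^2(\Omega)$, the restoration energy is
$$I(u)=E(u)+\int_\Omega|u-f|^2dx .$$
The model of [HH] is the case $m=1$, $q=2$, $w=a^2$.

Let $\varphi(x,t)=t+w(x)t^q$. A *regularization* is a family of Borel integrands $\varphi_\varepsilon\geq 0$ such that $\varphi_\varepsilon\to\varphi$ uniformly on each $\Omega\times[0,T]$, and $\varphi_\varepsilon\ge\varphi-c_\varepsilon$ for constants $c_\varepsilon\to0$. Define
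$$I_\varepsilon(u)=\int_\Omega\varphi_\varepsilon(x,|\nabla u|)+|u-f|^2\,dx\quad\text{for }u\in W^{1,1}(\Omega),$$
and $I_\varepsilon=\infty$ elsewhere. Since $s\le s^{1+\varepsilon}+\varepsilon$ for $s\geq0$, the following are regularizations:
$$t^{1+\varepsilon}+wt^q,\qquad\varphi^{1+\varepsilon},\qquad t+(w+\varepsilon)t^q,\qquad t^{1+\varepsilon}+(w+\varepsilon)t^q .$$
The last two are *$q$-coercive*, meaning that $I_\varepsilon(u)<\infty$ implies $u\in W^{1,q}(\Omega)$. The main theorems of [HH] are stated for the last one.

Finally, define the relaxation
$$E_1(u)=\inf\Big\{\liminf_j E(u_j):u_j\in W^{1,1}(\Omega),\ u_j\to u\text{ in }L^1\Big\},$$
and define $E_\infty$ in the same way with $u_j\in C^\infty(\overline\Omega)$. Both are lower semicontinuous in $L^1$, and $E\le E_1\le E_\infty$ by Lemma 4 below.

### Previous results

For $q=2$ and $w=a^2$, Harjulehto and Hästö [HH, Theorems 4.1 and 4.2] proved that $I_\varepsilon$ $\Gamma$-converges to $I$ in two cases:

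- $\Omega$ is a cuboid and $a$ is Lipschitz;
- $a\in C^{0,\alpha}$ with $\alpha>\frac12$, and the functionals are restricted to bounded functions.

Both cases assume that $a>0$ $\mathcal H^{n-1}$-a.e. on $\partial\Omega$. The borderline $\alpha=\frac12$ is posed as a problem in [HH, Remark 3.6]. It includes all Lipschitz $w$, and so is relevant to weights built from piecewise linear profiles, as in [GLM2].

Eleuteri, Harjulehto and Hästö [EHH1] proved $\Gamma$-convergence to an abstract relaxation for generalized Orlicz growth, assuming density of smooth functions. In [EHH2] they identified the limit under a "restricted (VA1)" condition. Górny, Łasica and Matsoukas [GLM1] obtained approximation up to the boundary under that condition. For our $\varphi$ it forces $w(x)=o(|x-y|^{n(q-1)})$ as $x\to y\in Z\cap\Omega$.

For functions that already lie in $W^{1,p}$, smooth approximation for $t^p+wt^q$ is known when $w\in C^{0,\beta}$ and $q\le p+\beta$ [BGS]. There are versions with power-type decay or Muckenhoupt-type conditions [BCDM, Bo, ADKO], and an optimal range for $p>n$ [HO]. These results do not concern functions with jumps.

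### New results

Put $b=w^{1/(q-1)}$ on $\overline\Omega$ and $b=0$ elsewhere. Using open balls, let
$$\sigma(x,r)=\sup_{B(x,r)}b,\qquad\sigma(x,0)=0 .$$
The function $\sigma$ is lower semicontinuous, and it is nondecreasing and left-continuous in $r$. With $1/0=\infty$, define the Borel set
$$N=\Big\{x\in Z:\int_0^1\frac{dr}{\sigma(x,r)}<\infty\Big\}.$$
Thus $N$ consists of the zeros of $w$ at which Osgood's condition fails.

Call a set *polar* if, for each compact subset $K$, there are compactly supported Lipschitz functions $\psi:\mathbb R^n\to[0,1]$, equal to $1$ near $K$, for which
$$\|\psi\|_*:=\|\psi\|_{W^{1,1}(\mathbb R^n)}+\|\nabla\psi\|_w$$
is arbitrarily small. Countable sets are polar if $q\le n$. Standard cutoffs on a cover by balls also give the following: if $w\le C\operatorname{dist}(\cdot,Z)^\beta$ with $0\le\beta\le q-1$ and $\beta>q-n$, then every $\mathcal H^{n-q+\beta}$-null subset of $Z$ is polar.

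**Theorem 1.** *Let $w$ be any weight.*

**(a)** *If $E(u)<\infty$ and $|D^su|(N\cap\Omega)=0$, then $E_1(u)=E(u)$. In particular, $E_1=E$ if $\mathcal H^{n-1}(N\cap\Omega)=0$.*

**(b)** *If $N$ is polar, then $E_\infty=E$.*

*In (a) and (b), the approximating sequence can be chosen to converge in $L^2$ if $u\in L^2$.*

**(c)** *If $N$ is polar, then for every $f\in L^2$ and every regularization, $I_\varepsilon$ $\Gamma$-converges to $I$ in $L^1$ and in $L^2$, with recovery sequences in $C^\infty(\overline\Omega)$. Moreover $\inf I_\varepsilon\to\min I$. Almost minimizers, that is, functions with $I_\varepsilon(u_\varepsilon)-\inf I_\varepsilon\to0$, converge in $L^2$ to the minimizer of $I$.*

For the converse, call $x_0\in Z\cap\Omega$ *regular* if, after a rotation, it has a neighbourhood
$$P=\{(y,\gamma(y)+s):y\in B',\ |s|<r_0\}\subset\Omega,$$
with $B'\subset\mathbb R^{n-1}$ an open ball and $\gamma$ Lipschitz, such that $w$ is continuous on $P$, $Z\cap P=\{s=0\}$, and
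$$\sigma(x,r)\le C\,b(x\pm re_n)\qquad\text{for }x\in Z\cap P,\ 0<r<r_0,\text{ and both signs.}\tag{1}$$
We call $P$ a *regular patch*. For example, (1) holds if $Z$ is a Lipschitz hypersurface and $w$ is comparable to a nondecreasing doubling function of $\operatorname{dist}(\cdot,Z)$. Let $\Sigma$ be the compact set of points of $Z$ that are not regular.

**Theorem 2.**

**(a)** *Suppose $\mathcal H^{n-1}(\Sigma\cap N\cap\Omega)=0$. Then*
$$E_1(u)=\begin{cases}E(u)&\text{if }E(u)<\infty\text{ and }|D^su|(N\cap\Omega)=0,\\ \infty&\text{otherwise.}\end{cases}$$
*Moreover, $E_1=E$ if and only if $\mathcal H^{n-1}(N\cap\Omega)=0$.*

**(b)** *Suppose $\Sigma\cap N$ is polar. For any $f\in L^2$ and any $q$-coercive regularization,*
$$I_\varepsilon\ \Gamma\text{-converges to }I\text{ in }L^1\iff E_\infty=E\iff N\text{ is polar}.$$

When $n=q=2$, these hypotheses allow countably many junctions and endpoints of edges. At zeros that are not regular we claim only sufficiency of the criterion.

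**Corollary 3.** *Let $\mu:[0,\infty)\to[0,\infty)$ be continuous, concave and nondecreasing, and vanish only at $0$.*

**(a)** *If $\int_0^1\mu(r)^{-q'}dr=\infty$, then $N=\emptyset$ for $w=a^q$ whenever $a\ge0$ and $|a(x)-a(y)|\le C\mu(|x-y|)$. Hence all conclusions of Theorem 1 hold.*

**(b)** *If the integral is finite, translate so that $0\in\Omega$, and take $a(x)=\mu(|x_n|)$ and $w=a^q$. Then $a$ has modulus $\mu$, but $\Gamma$-convergence to $I$ fails for every $f$ and every regularization. If $f=\Lambda\mathbf 1_{\{x_n>0\}}e_1$ with $\Lambda$ large, no sequence of almost minimizers converges in $L^1$ to the minimizer of $I$.*

For $q=2$ this settles the borderline problem of [HH] and goes beyond it: the modulus that equals $\sqrt r\,\log^\theta(1/r)$ near $0$ suffices exactly when $\theta\le\frac12$. Section 6 shows that the two exceptional-set conditions in Theorem 2 are different.

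### Method

At the borderline, mollifying a jump at a single scale costs an amount of weighted energy that does not tend to zero. We average over many scales, as in a logarithmic cutoff. The mollification radius $h_t(x)$ depends on the point and satisfies $\partial_th\ge\sigma(x,h)$. Osgood's condition allows $h$ to remain small for an arbitrarily long time $L$. A Hardy-type inequality then bounds the weighted energy of the error by $O(L^{1-q})$.

Variable-radius mollifiers go back to Burenkov; see [HPR]. The preliminary truncation is used as in [BGS]. Integral conditions for density appear in other settings in [Zh, BS]. Standard facts about $BV$ are taken from [AFP], and $\mathcal M$ denotes the uncentred Hardy–Littlewood maximal operator.

## 2. Four lemmas

**Lemma 4.** *The functional $E$ is convex. If $\pi$ is the nearest-point projection onto a closed convex subset of $\mathbb R^m$, then $E(\pi\circ u)\le E(u)$. If $u_j\to u$ in $L^1$ and $\sup_jE(u_j)<\infty$, then $E(u)<\infty$ and*
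$$E(u;U)\le\liminf_j E(u_j;U)\quad\text{for every open }U\subset\Omega.$$

*Proof.* Convexity is clear. The second claim follows from the inequality of measures $|D(\pi\circ u)|\le|Du|$.

For the third, the total variation is lower semicontinuous on open sets. On each open $V\Subset\Omega\setminus Z$, the measures $Du_j$ are absolutely continuous, with densities bounded in $L^q(V)$. Hence $D^su=0$ on $V$ and $\nabla u_j\rightharpoonup\nabla u$ in $L^q(V)$, so
$$\int_Vw|\nabla u|^q\le\liminf_j\int_Vw|\nabla u_j|^q .$$
Now exhaust $U\setminus Z$ by such sets $V$. ∎

**Lemma 5.** *Let $0<\delta<1$ and $L>0$. There is a continuous function $(t,x)\mapsto h_t(x)\in[0,\delta]$ on $[0,L]\times\mathbb R^n$, nondecreasing in $t$ and $1$-Lipschitz in $x$, such that $h_0>0$ on $Z\setminus N$ and*
$$h_s(x)\ge\int_0^s\sigma(x,h_t(x))\,dt\qquad\text{for all }s\in[0,L],\ x\in\mathbb R^n.\tag{2}$$

*Proof.* If $Z\setminus N$ is empty, take $h=0$. Otherwise let $y\in Z\setminus N$. Then $\int_0^\delta dr/\sigma(y,r)=\infty$. By monotone convergence there is $\tau=\tau_y\in(0,\delta)$ with $\int_\tau^\delta dr/(\sigma(y,r)+\tau)>L$. Define $\rho_y:[0,L]\to[\tau,\delta)$ by
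$$\int_\tau^{\rho_y(t)}\frac{dr}{\sigma(y,r)+\tau}=t .$$
For $t<t'$, monotonicity of $\sigma$ gives
$$(t'-t)\,\sigma(y,\rho_y(t))\le\rho_y(t')-\rho_y(t)\le(t'-t)(1+\sup b).$$
Set
$$h_t(x)=\sup_{y\in Z\setminus N}\big(\rho_y(t)-|x-y|\big)_+ .$$
This function is Lipschitz in $t$, and all the claims except (2) are immediate.

Suppose $0<r<h_t(x)$. Choose $y$ with $\rho_y(t)-|x-y|>r$. Then $B(x,r)\subset B(y,\rho_y(t))$, so for $t'>t$,
$$h_{t'}(x)\ge\rho_y(t')-|x-y|\ge r+(t'-t)\sigma(x,r).$$
Letting $r\uparrow h_t(x)$ yields
$$h_{t'}(x)-h_t(x)\ge(t'-t)\,\sigma(x,h_t(x)).$$
This also holds if $h_t(x)=0$. Thus $\partial_th_t(x)\ge\sigma(x,h_t(x))$ for a.e. $t$, and (2) follows by integration. ∎

**Lemma 6.** *Let $A:[0,L]\to[0,\infty)$ be nondecreasing. Put*
$$S(s)=\int_0^sA(t)\,dt,\qquad X(t)=A(t)\int_t^L\frac{ds}{S(s)},$$
*with $X(t)=0$ if $A(t)=0$. Then $\int_0^LX^p\,dt\le C_pL$ for every $0<p<\infty$, where $C_p$ depends only on $p$.*

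*Proof.* By Hölder's inequality we may assume $p>1$. Let $0\le g\in L^{p'}(0,L)$, extended by zero. Each nonempty set $\{t\in(0,s):A(t)>\lambda\}$ is an interval with right endpoint $s$. The integral of $g$ over it is therefore at most its length times $\mathcal Mg(s)$. Integrating in $\lambda>0$ gives $\int_0^sgA\le\mathcal Mg(s)\,S(s)$. By Tonelli's theorem and the maximal inequality,
$$\int_0^LgX\,dt=\int_{\{S>0\}}\frac1{S(s)}\int_0^sgA\,dt\,ds\le\int_0^L\mathcal Mg\,ds\le C_pL^{1/p}\|g\|_{p'} .$$
The claim follows by duality. ∎

Let $\eta$ be the standard mollifier on the unit ball, let $\eta_r=r^{-n}\eta(\cdot/r)$, and let $\Omega_\delta=\{x:\operatorname{dist}(x,\Omega)<\delta\}$. For $0<\kappa\le\frac12$ put $c_\kappa=\frac{1+\kappa}{1-\kappa}$. Given a $1$-Lipschitz function $h:\mathbb R^n\to[0,\delta]$, define
$$Tu(x)=\int u(x+\kappa h(x)z)\,\eta(z)\,dz,\qquad k(x,y)=\begin{cases}\eta_{\kappa h(x)}(y-x)&\text{if }h(x)>0,\\0&\text{if }h(x)=0.\end{cases}$$

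**Lemma 7.** *Let $u\in BV(\mathbb R^n)$ with $|u|\le M$. Then $Tu\in BV(\mathbb R^n)$, and the following hold.*

**(i)** *$|Tu|\le M$, $\ \|Tu-u\|_{L^1}\le\delta|Du|(\mathbb R^n)$, and $|DTu|(\Omega)\le c_\kappa|Du|(\Omega_\delta)$.*

**(ii)** *$|DTu|\le c_\kappa|Du|$ on Borel subsets of $\{h=0\}$.*

**(iii)** *$Tu$ is locally Lipschitz on $\{h>0\}$, and a.e. on this set*
$$|\nabla Tu(x)|\le G(x):=\min\Big\{2\int k(x,y)\,d|Du|(y),\ \frac{C_nM}{\kappa h(x)}\Big\}.$$

**(iv)** *$\int k(x,y)\,dx\le2$ for every $y$.*

*Proof.* For $|z|\le1$, the map $\Phi_z(x)=x+\kappa h(x)z$ is a bi-Lipschitz bijection of $\mathbb R^n$. Its Lipschitz constant is at most $1+\kappa$, and its Jacobian is $1+\kappa z\cdot\nabla h\ge1-\kappa$. Hence, for open $U$,
$$|D(u\circ\Phi_z)|(U)\le c_\kappa|Du|(\Phi_z(U)).$$
For smooth $u$ this is a change of variables. The general case follows by strict approximation on $\Phi_z(U)$ and lower semicontinuity. Averaging in $z$ gives
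$$|DTu|(U)\le c_\kappa\sup_{|z|\le1}|Du|(\Phi_z(U)).\tag{3}$$

Taking $U=\Omega$ proves the last claim of (i), and the first claim is clear. For smooth $u$,
$$|u(\Phi_z(x))-u(x)|\le\kappa\delta\int_0^1|\nabla u(\Phi_{sz}(x))|\,ds .$$
Integration and approximation give the second claim, since $\kappa/(1-\kappa)\le1$.

For (ii), let $K\subset\{h=0\}$ be compact, and let $U$ be its open $r$-neighbourhood. Then $\Phi_z(U)$ lies in the $2r$-neighbourhood of $K$. Let $r\to0$ in (3) and use inner regularity.

For (iii), write $Tu(x)=V(x,\kappa h(x))$, where $V(x,r)=u*\eta_r(x)$ is smooth for $r>0$. Differentiating $u$ shows that $|\nabla_xV|$ and $|\partial_rV|$ are at most $\eta_r*|Du|(x)$. Differentiating the kernel shows that they are at most $C_nM/r$. Now apply the chain rule.

For (iv), every Borel function $g\ge0$ satisfies
$$\iint k(x,y)g(y)\,dy\,dx\le\int\eta(z)\int g(\Phi_z(x))\,dx\,dz\le2\int g .$$
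So (iv) holds for a.e. $y$. By Fatou's lemma, $y\mapsto\int k(x,y)\,dx$ is lower semicontinuous, so (iv) holds for every $y$. ∎

## 3. The main estimate

Take $h_t$ from Lemma 5. Write $T_t$, $k_t$, $G_t$ for the objects of Lemma 7 with $h=h_t$, and set $G_t=0$ on $\{h_t=0\}$.

**Proposition 8.** *Let $u\in BV(\mathbb R^n)$ satisfy $|u|\le M$ and $|D^su|(\Omega\cap\{h_0=0\})=0$. Then*
$$v=\frac1L\int_0^LT_tu\,dt$$
*belongs to $W^{1,1}(\Omega)$, satisfies the three bounds of Lemma 7(i) in place of $Tu$, and*
$$\|\nabla v\|_w\le c_\kappa\|\nabla u\|_w+C_{n,q}\Big(\frac M{\kappa L}\Big)^{1/q'}|Du|(\mathbb R^n)^{1/q}.\tag{4}$$
*If $u$ is of class $W^{1,q}$ near every point of $\overline\Omega\cap\{h_0=0\}$, then $v\in W^{1,q}(\Omega)$.*

*Proof.* The bounds of Lemma 7(i) pass to averages. Since $\{h_t=0\}\subset\{h_0=0\}$, parts (ii) and (iii) give
$$|DT_tu|\le\big(c_\kappa|\nabla u|\mathbf 1_{\{h_0=0\}}+G_t\big)\,dx\quad\text{on }\Omega .$$
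Put $R(x)=\int_0^LG_t(x)\,dt$. By (iv), $\int R\,dx\le4L|Du|(\mathbb R^n)<\infty$. Averaging in $t$ shows that $v\in W^{1,1}(\Omega)$ and
$$|\nabla v|\le c_\kappa|\nabla u|\mathbf 1_{\{h_0=0\}}+R/L\quad\text{a.e. in }\Omega.\tag{5}$$

Wherever $R(x)<\infty$, the fundamental theorem of calculus gives
$$R(x)^q=q\int_0^LG_t(x)\Big(\int_t^LG_s(x)\,ds\Big)^{q-1}dt .$$
Bound $G_t$ by the first term in its definition, and $G_s$ by the second. Since $w=b^{q-1}$,
$$w(x)R(x)^q\le C\Big(\frac M\kappa\Big)^{q-1}\int_0^L\!\!\int k_t(x,y)\Big(b(x)\int_t^L\frac{ds}{h_s(x)}\Big)^{q-1}d|Du|(y)\,dt,\tag{6}$$
where the integrand is zero if $k_t(x,y)=0$.

Suppose $k_t(x,y)>0$. Then $|x-y|<h_t(x)/2$. The Lipschitz bound and monotonicity in $t$ imply
$$|x-y|<h_t(y),\qquad h_s(y)\le2h_s(x)\quad\text{for }s\ge t .$$
The first inequality gives $b(x)\le A_y(t):=\sigma(y,h_t(y))$. The function $A_y$ is nondecreasing, and $h_s(y)\ge\int_0^sA_y$ by (2). Therefore
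$$b(x)\int_t^L\frac{ds}{h_s(x)}\le2X_y(t),$$
where $X_y$ is associated with $A_y$ as in Lemma 6. The right side does not depend on $x$. Integrate (6) in $x$, and use Lemma 7(iv) followed by Lemma 6:
$$\int_\Omega wR^q\,dx\le C\Big(\frac M\kappa\Big)^{q-1}\int\!\!\int_0^LX_y(t)^{q-1}dt\,d|Du|(y)\le C\Big(\frac M\kappa\Big)^{q-1}L\,|Du|(\mathbb R^n).$$
Dividing by $L^q$ and using (5) proves (4).

For the last claim, let $x_0\in\overline\Omega$. If $h_0(x_0)>0$, the right side of (5) is bounded near $x_0$. Otherwise $u\in W^{1,q}(B(x_0,2r))$ for some $r>0$. For $x\in B(x_0,r)$, considering the cases $\kappa h_t(x)\ge r$ and $\kappa h_t(x)<r$ gives
$$G_t(x)\le CM/r+C\mathcal M\big(|\nabla u|\mathbf 1_{B(x_0,2r)}\big)(x).$$
This bound is independent of $t$ and lies in $L^q(B(x_0,r))$. By (5) and compactness of $\overline\Omega$, we get $\nabla v\in L^q(\Omega)$. ∎

## 4. Proof of Theorem 1

**Reductions.** Let $E(u)<\infty$. By Lemma 4, for (a) and (b) it suffices to find admissible $v_j\to u$ with $\limsup E(v_j)\le E(u)$.

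Projecting the values of $u$ onto large balls increases neither $E(u)$ nor $|D^su|$. The projections converge to $u$ in $L^1$, and in $L^2$ if $u\in L^2$. By a diagonal argument we may therefore assume $|u|\le M$. The functions $v_j$ below will also be bounded by $M$, so their convergence in $L^1$ implies convergence in $L^2$.

By reflection in Lipschitz charts and a partition of unity, extend $u$ to a function in $BV(\mathbb R^n)$ with $|u|\le M$ and $|Du|(\partial\Omega)=0$; see [AFP, Proposition 3.21]. In particular $|Du|(\Omega_\delta)\to|Du|(\Omega)$ as $\delta\to0$.

If $x\in\overline\Omega\setminus Z$, then $u\in W^{1,q}(\Omega\cap B(x,r))$ for some $r>0$. The reflections are bi-Lipschitz and fix the boundary. Hence the extension is of class $W^{1,q}$ near every point of $\overline\Omega\setminus Z$.

For $j\ge2$ take $\kappa=\delta=1/j$ and $L=j^2$, and let $h^j$ be given by Lemma 5. Then $c_\kappa\to1$ and $\kappa L\to\infty$.

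**(a)** In $\Omega$, the measure $D^su$ is concentrated on $Z\setminus N\subset\{h_0^j>0\}$. Proposition 8 gives $v_j\in W^{1,1}(\Omega)$ with
$$v_j\to u\text{ in }L^1,\qquad\limsup_j|Dv_j|(\Omega)\le|Du|(\Omega),\qquad\limsup_j\|\nabla v_j\|_w\le\|\nabla u\|_w.\tag{7}$$
Thus $E_1(u)=E(u)$. The last claim of (a) holds because $|Du|$ vanishes on $\mathcal H^{n-1}$-null sets.

**(b)** The set $K_j=Z\cap\{h^j_0=0\}$ is a compact subset of $N$. Choose a cutoff $\psi_j$ equal to $1$ near $K_j$ with $\|\psi_j\|_*<1/j$, and put $u_j=(1-\psi_j)u$. Then $|u_j|\le M$ and $\|u_j-u\|_{L^1}\le M/j$. By the product rule,
$$|Du_j|(A)\le|Du|(A)+M/j\quad\text{for Borel }A\subset\mathbb R^n,\qquad\|\nabla u_j\|_w\le\|\nabla u\|_w+M/j .$$

Each point of $\overline\Omega\cap\{h^j_0=0\}$ lies either in $K_j$ or outside $Z$. In both cases $u_j$ is of class $W^{1,q}$ near it. Proposition 8, applied to $u_j$, gives $v_j\in W^{1,q}(\Omega)$ satisfying (7).

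Finally, extension and mollification approximate each $v_j$ in $W^{1,q}\cap L^2$ by functions in $C^\infty(\overline\Omega)$. Since $w$ is bounded, $E$ is continuous on $W^{1,q}(\Omega)$. This proves (b).

**(c)** We have $I_\varepsilon\ge I-c_\varepsilon|\Omega|$, and $I$ is lower semicontinuous in $L^1$ by Lemma 4 and Fatou's lemma. This gives the liminf inequality.

If $I(u)<\infty$, part (b) gives $v_j\in C^\infty(\overline\Omega)$ with $v_j\to u$ in $L^2$ and $I(v_j)\to I(u)$. For fixed $j$, $I_\varepsilon(v_j)\to I(v_j)$, because $\nabla v_j$ is bounded. Letting $j=j(\varepsilon)$ tend to infinity slowly enough gives a recovery sequence.

The two bounds imply $\inf I_\varepsilon\to\inf I$. By compactness in $BV$, $I$ has a minimizer $u$. Convexity of $E$ gives $I(v)\ge I(u)+\|v-u\|_{L^2}^2$ for all $v$. Hence $u$ is unique, and almost minimizers satisfy
$$\|u_\varepsilon-u\|_{L^2}^2\le I_\varepsilon(u_\varepsilon)+c_\varepsilon|\Omega|-I(u)\to0 .\qquad∎$$

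## 5. Necessity

**Lemma 9.** *If $P$ is a regular patch and $E_1(u)<\infty$, then $|Du|(N\cap P)=0$.*

*Proof.* Take $u_j\in W^{1,1}(\Omega)$ with $u_j\to u$ in $L^1$ and $\sup_jE(u_j)<\infty$. For a function $g$ on $P$, write $g^y(s)=g(y,\gamma(y)+s)$. After passing to a subsequence, Fubini's theorem and Fatou's lemma show that for a.e. $y\in B'$ the functions $u_j^y$ are absolutely continuous, converge to $u^y$ in $L^1(-r_0,r_0)$, and satisfy
$$\liminf_j\int_{-r_0}^{r_0}w^y|(u^y_j)'|^q\,ds<\infty .$$

Suppose also that $(y,\gamma(y))\in N$. Then $1/b^y$ is integrable by (1). By Hölder's inequality,
$$|u_j^y(s_2)-u_j^y(s_1)|\le\Big(\int_{-r_0}^{r_0}w^y|(u_j^y)'|^q\,ds\Big)^{1/q}\Big(\int_{s_1}^{s_2}\frac{ds}{b^y}\Big)^{1/q'}\qquad(s_1<s_2).$$
So a subsequence of $(u^y_j)$ is equicontinuous, and $u^y$ has a continuous representative. In particular $|Du^y|(\{0\})=0$.

The slicing formula for $BV$ functions [AFP, Section 3.11] now gives $|D_nu|(N\cap P)=0$. On the Lipschitz graph $Z\cap P$ we have $Du=(u^+-u^-)\otimes\nu\,\mathcal H^{n-1}$, where $u^\pm$ are the traces and the normal satisfies $\nu_n\ne0$ a.e. Hence $|Du|(N\cap P)=0$. ∎

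For $\zeta\in C_c^\infty(P;[0,1])$, let $u_\zeta=\zeta\mathbf 1_{\{s>0\}}e_1$. Then $E(u_\zeta)<\infty$ and $|D^su_\zeta|=\zeta\,\mathcal H^{n-1}|_{Z\cap P}$. Lemma 9 therefore shows that
$$E_1=E\quad\Longrightarrow\quad\mathcal H^{n-1}(N\cap P)=0\ \text{ for every regular patch }P.\tag{8}$$

**Proof of Theorem 2(a).** Countably many regular patches cover $Z\setminus\Sigma$. By Lemma 9 and the hypothesis on $\Sigma$, $E_1(u)<\infty$ implies $|Du|(N\cap\Omega)=0$. Together with $E\leq E_1$ and Theorem 1(a), this proves the formula. The last assertion follows from (8) and Theorem 1(a). ∎

**Proof of Theorem 2(b).** If $N$ is polar, Theorem 1 gives $\Gamma$-convergence.

Next suppose that $\Gamma$-convergence holds, and let $u$ be bounded with $E(u)<\infty$. By $q$-coercivity, a recovery sequence $v_j$ eventually lies in $W^{1,q}(\Omega)$. Lower semicontinuity of the fidelity term gives $\limsup E(v_j)\le E(u)$. Since $C^\infty(\overline\Omega)$ is dense in $W^{1,q}(\Omega)$, we get $E_\infty(u)=E(u)$. Truncation extends this to all $u$.

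Finally suppose $E_\infty=E$. We must show that $N$ is polar.

*Step 1: a compact set $K\subset N\cap P$, where $P$ is a regular patch.* Since $E\le E_1\le E_\infty$, (8) gives $\mathcal H^{n-1}(K)=0$.

Let $\iota:P\to P$ be the reflection $s\mapsto-s$. It is bi-Lipschitz and preserves Lebesgue measure. By continuity of $w$, we have $b(x\pm re_n)\le\sigma(x,r)$ for $x\in Z\cap P$ and $0<r<r_0$. So (1) gives $w\circ\iota\le Cw$.

Choose $\zeta$ equal to $1$ near $K$. Take $v_j\in C^\infty(\overline\Omega)$ with $v_j\to u_\zeta$ in $L^1$ and $E(v_j)\to E(u_\zeta)$, and project their values onto the segment $[0,e_1]$. By Lemma 4 both convergences persist. We may thus regard $v_j$ as Lipschitz functions with values in $[0,1]$.

Given $\tau>0$, choose a compact neighbourhood $Q=\iota(Q)$ of $K$, contained in the interior of $\{\zeta=1\}$, with $\mathcal H^{n-1}(Z\cap Q)<\tau$. Lemma 4, applied on $\Omega\setminus Q$, gives
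$$\limsup_jE(v_j;Q)\le E(u_\zeta;Q)=\mathcal H^{n-1}(Z\cap Q)<\tau .$$
Let $\theta$ be a Lipschitz cutoff supported in $Q$ and equal to $1$ near $K$. Define
$$g_j=\min\{1,\ 2-2|v_j-v_j\circ\iota|\},\qquad\psi_j=\theta g_j .$$
Then $0\le\psi_j\le1$. Since $v_j$ is continuous and $\iota$ fixes $K$, we have $\psi_j=1$ near $K$.

On $Q$, $|v_j-v_j\circ\iota|\to1$ in measure, so $g_j\to0$ in $L^q(Q)$. Moreover,
$$|\nabla\psi_j|\le g_j|\nabla\theta|+C\big(|\nabla v_j|+|\nabla v_j|\circ\iota\big)\mathbf 1_Q .$$
It follows that $\limsup_j\|\psi_j\|_*\le C(\tau+\tau^{1/q})$, with $C$ independent of $\tau$. Thus $K$ is polar.

*Step 2: any compact set $K\subset N$.* By hypothesis there is a cutoff $\psi_0$ with $\|\psi_0\|_*$ arbitrarily small that equals $1$ on an open set $O\supset K\cap\Sigma$. The set $K\setminus O$ is a finite union of compact sets, each contained in a regular patch. Step 1 gives cutoffs $\psi_1,\dots,\psi_l$ for these sets, with arbitrarily small norms. The function $\min\{1,\sum_i\psi_i\}$ equals $1$ near $K$ and has norm at most $\sum_i\|\psi_i\|_*$. ∎

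**Proof of Corollary 3.** In (a), $\sigma(x,r)\le C\mu(r)^{q'}$ for every $x\in Z$, so $N=\emptyset$.

In (b), $a$ has modulus $\mu$ because $\mu$ is subadditive. For $x\in Z\cap\Omega$ and small $r$,
$$\sigma(x,r)=\mu(r)^{q'}=b(x\pm re_n).$$
Hence every point of $Z\cap\Omega$ is regular and belongs to $N$. For $\chi=\mathbf 1_{\{x_n>0\}}e_1$, Theorem 2(a) gives $E_1(\chi)=\infty$, although $I(\chi)<\infty$. Any $L^1$ limit $u$ of functions with bounded $I_\varepsilon$-energies, as $\varepsilon\to0$, satisfies $E_1(u)<\infty$. So $\chi$ has no recovery sequence.

Now let $u_\Lambda$ minimize $I$ for $f=\Lambda\chi$, where $\Lambda\ge1$. From $I(u_\Lambda)\le I(\Lambda\chi)=\Lambda E(\chi)$ we obtain
$$E(u_\Lambda/\Lambda)\le E(\chi),\qquad\|u_\Lambda/\Lambda-\chi\|_{L^2}^2\le E(\chi)/\Lambda .$$
Almost minimizers have bounded energies, by comparison with $0$. If a sequence of them converges to $u_\Lambda$, then $E_1(u_\Lambda)<\infty$, and Theorem 2(a) gives
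$$E_1(u_\Lambda/\Lambda)=E(u_\Lambda/\Lambda)\le E(\chi).$$
If this happened for arbitrarily large $\Lambda$, lower semicontinuity would give $E_1(\chi)<\infty$, a contradiction. ∎

## 6. Relaxation can succeed while Γ-convergence fails

In [HH], relaxation from $W^{1,1}$ and $\Gamma$-convergence are obtained together. The following example, in the spirit of the fractal constructions of [BDS], separates them.

Let $n=q=2$ and $\Omega=(-2,2)^2$. Let $K\subset[0,1]\times\{0\}$ be the middle-thirds Cantor set, and put $d=\operatorname{dist}(\cdot,K)$. Define
$$w(x)=|x_2|\,d(x)^{-1/2}\quad\text{for }x\notin K,\qquad w=0\text{ on }K .$$

**Proposition 10.** *For this weight $E_1=E$, but no $2$-coercive regularization $\Gamma$-converges to $I$.*

*Proof.* Since $w\le|x_2|^{1/2}$, the weight is continuous, and $Z=[-2,2]\times\{0\}$. Considering separately $d(x)\ge2r$ and $d(x)<2r$ verifies (1) with $C=2$ on $Z\cap\Omega$. For small $r$, we have $\sigma(x,r)=r^{1/2}$ if $x\in K$, and $\sigma(x,r)\le C_xr$ if $x\in Z\setminus K$. Thus $N=K$ and $\Sigma\cap N=\emptyset$. Since $\mathcal H^1(K)=0$, Theorem 1(a) gives $E_1=E$.

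By Theorem 2(b), it remains to show that $K$ is not polar. To each of the $2^j$ intervals $J$ of generation $j$ in the Cantor construction, associate the box $Q_J=J\times(3^{-j-2},3^{-j})$. Boxes of the same generation are disjoint, and $w\ge c\,3^{-j/2}$ on $Q_J$. If $J'$ is a child of $J$, then $Q_J\cap Q_{J'}$ occupies a fixed proportion of each box.

Let $\psi$ be a cutoff equal to $1$ near $K$, and write $\psi_Q$ for its mean over $Q$. Poincaré's inequality gives
$$|\psi_{Q_J}-\psi_{Q_{J'}}|\le C\,3^{j/4}\Big(\int_{Q_J\cup Q_{J'}}w|\nabla\psi|^2dx\Big)^{1/2}.$$
Let $\lambda_j$ be the average of the numbers $\psi_{Q_J}$ over generation $j$. By the Cauchy–Schwarz inequality,
$$|\lambda_{j+1}-\lambda_j|\le C\,3^{j/4}2^{-j/2}\|\nabla\psi\|_w .$$
These bounds are summable, since $3^{1/4}<2^{1/2}$. Also $\lambda_0\le C\|\psi\|_{L^1}$, and $\lambda_j=1$ for large $j$. Hence $1\le C\|\psi\|_*$, so $K$ is not polar. ∎
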